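\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Joint statistics of eigenfunctions in chaotic and disordered systems\\
beyond the local Gaussian conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the joint distribution of any fixed number of neighboring eigenfunctions of
an arbitrary Hamiltonian coupled to a random scatterer with circular-ensemble statistics,
with or without time-reversal symmetry. If the scatterer mixes $N$ levels, the
eigenfunctions are orthonormalized Gaussian fields with an explicit weight. The error is
proved to be $O(N^{-3/2})$ for all square-integrable observables, uniformly in the
Hamiltonian. The resulting closed formula for wavefunction averages contains the one
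conjectured by Urbina and Richter, together with a further term of order $1/N$ that
couples different eigenfunctions. We use it to prove the diffusive correction for weakly
perturbed random band matrices and to find correlations between Coulomb blockade peaks.
\end{abstract}

\maketitle

Gaussian statistics have been the standard description of complex eigenstates since
Porter and Thomas analyzed neutron resonance widths. Berry's Random Wave Model
\cite{berry} carried this description over to the spatial structure of chaotic
eigenfunctions. Like Random Matrix Theory (RMT), it is universal. Information on a
particular system resides in the corrections. For disordered metals of dimensionless
conductance $g$, the sigma model gives these, for specific observables, as terms of
order $1/g$ containing the diffusion propagator \cite{FM,BM}.

Urbina and Richter \cite{UR} proposed one formula for arbitrary averages. It rests on the
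local Gaussian conjecture, according to which different eigenfunctions are independent
Gaussian fields with the exact two-point function as covariance (see also \cite{HS}). The
formula is meant to hold up to terms of order $\hbar_{\rm eff}^{3/2}$, where
$\hbar_{\rm eff}$ is the effective Planck constant. Such fields are not orthonormal, as a
note in \cite{UR} acknowledges. Several authors have imposed normalization on random
waves as part of the ansatz \cite{norm}.

Proofs of Gaussian behavior are available once a random matrix is added to the
Hamiltonian \cite{BY,recent,osman}, an idea that goes back to Deutsch \cite{deutsch}.
Closest to our method is the work of Osman \cite{osman}. He partially diagonalizes
$n\times n$ Wigner matrices with a Gaussian component of variance $t/n$, which mixes
$N\sim nt$ levels, and finds independent Gaussian entries with relative error about
$(nt^3)^{-1/2}\ge N^{-1/2}$. To our knowledge none of these results has an error below
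$1/N$. This threshold matters. Noise that leaves the classical relaxation intact has
$N\lesssim g$, so an error $1/N$ hides the non-universal terms of order $1/g$.

In this Letter we pass the threshold for noise from the Lorentzian ensemble. We find the
joint law of $d$ entire eigenfunctions with error $N^{-3/2}$ and deduce a general formula
for their averages. The local Gaussian conjecture turns out to be correct to first order
in the non-universal terms and incomplete at second order. The missing term cancels the
spurious zero-mode contribution of the Gaussian theory in a diffusive system.

{\it Ensemble and averages.} Let $H_0$ and $\Gamma\ge0$ be $n\times n$ matrices, real
symmetric ($\beta=1$) or complex Hermitian ($\beta=2$). No constant below depends on $n$,
so any lattice or spectral cutoff of a continuum problem is allowed. We study
\begin{equation}
\label{eq:H}
H=H_0+\Gamma^{1/2}C\,\Gamma^{1/2},\qquad
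{\rm Prob}(\dd C)\propto|\det(C+i)|^{-p_n}\dd C,\qquad p_n=\beta(n-1)+2 .
\end{equation}
We use the following known properties of the Lorentzian matrix $C$ \cite{hua}. Its Cayley
transform $(C-i)(C+i)^{-1}$ belongs to the circular ensemble of index $\beta$. Its inverse
and its principal submatrices are again Lorentzian. The mean of $(H-E-i0)^{-1}$ is
$G(E)=(H_0-i\Gamma-E)^{-1}$. Thus a $\Gamma$ of rank $M$ describes an ergodic scatterer
attached through $M$ channels, and $\Gamma=\gamma\cdot{\bf 1}$ describes uniform noise. The
mean level density and the exact two-point function $\la\psi\psi^\dagger\ra$ are
\begin{equation}
\label{eq:R}
\nu(E)=\frac1\pi\Tr\Im G(E),\qquad R(E)=\frac{\Im G(E)}{\pi\nu(E)},
\end{equation}
where $\Im G=(G-G^\dagger)/2i=G\Gamma G^\dagger$.

Let $\psi^{(j)}$ be the normalized eigenfunctions of $H$, with independent random signs or
phases, and let $E^{(j)}$ be the ordered levels. For distinct $E_1,\dots,E_d$ we define
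\begin{equation}
\label{eq:F}
{\cal F}=\frac{\big\la\sum F(\psi^{(j_1)},\dots,\psi^{(j_d)})
\prod_a\delta(E_a-E^{(j_a)})\big\ra}{\big\la\sum\prod_a\delta(E_a-E^{(j_a)})\big\ra}.
\end{equation}
The sums run over distinct indices. They may be restricted to prescribed differences
$j_a-j_b$, as in \cite{UR}. We write $P$ for the ratio of the restricted denominator to the
unrestricted one, so $P=1$ if nothing is prescribed.

Fix a reference energy $E_0$ at which $G$ exists. Symbols without an argument refer to
$E_0$. Choose any $\tau\ge\|G\|$ and put
\begin{equation}
N=\pi\nu/\tau,\qquad s=\pi\nu\max_a|E_a-E_0| .
\end{equation}
For uniform noise one can take $\tau=1/\gamma$, and $N=\pi\nu\gamma$ counts the levels
within the broadening. Unless stated otherwise we use units with $\tau=1$, so that
$\epsilon=s/N=\max_a|E_a-E_0|$.

{\it Orthonormal Gaussian law.} Write $\Im G=\Psi\Psi^\dagger$, where $\Psi$ has $M$
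independent columns (real for $\beta=1$). Then $\|\Psi\|\le1$ and
$\Tr\Psi^\dagger\Psi=N\le M$. Define
\begin{equation}
t_0=\Tr(R\Re G),\qquad T=\Re G-t_0,\qquad
\mu_a=\frac{E_a-E_0}{1-t_0(E_a-E_0)},\qquad \Psi_a=(1-\mu_aT)^{-1}\Psi .
\end{equation}
Take independent standard Gaussian $M$-vectors $z=(z_1,\dots,z_d)$, real or complex
according to $\beta$. Choose successively $x_a\in z_a+{\rm span}(z_1,\dots,z_{a-1})$ such
that the vectors $\Psi_ax_a$ are mutually orthogonal, and set
\begin{equation}
\label{eq:law}
r_a=\|\Psi_ax_a\|,\qquad \psi_a=\frac{\Psi_ax_a}{r_a},\qquad
{\cal W}=\prod_{a=1}^d\Big(\frac{r_a^2}{N}\Big)^{1+\beta(a-1)},\qquad
\la F\ra_*=\frac{\la{\cal W}F(\psi_1,\dots,\psi_d)\ra_z}{\la{\cal W}\ra_z}.
\end{equation}
We prove the following theorem. {\it There are constants $c_d$ and $N_d$, depending only
on $d$, such that for all $H_0$ and $\Gamma$ with $N\ge N_d$, all energies with
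$s\le N^{1/2}$, and every $F$ of finite variance,}
\begin{equation}
\label{eq:thm}
|{\cal F}-\la F\ra_*|\le\frac{c_d\,\delta}{P}\sqrt{{\rm Var}_*F},\qquad
\delta=\frac{s(1+s)}{N^{3/2}} .
\end{equation}
Here $F$ may depend on the eigenfunctions at all points and need not be continuous. The
proof takes the next three sections. We first compute the exact density, then bound the
one integral in it that we cannot evaluate, and finally show that everything except
${\cal W}$ is nearly constant. In these sections, constants implied by $O$ and $\lesssim$
depend only on $d$.

{\it Exact joint density.} For $\Gamma>0$ the density of $H$ is proportional to
$|\det(H-E_0-G^{-1})|^{-p_n}$. The substitution ${\cal G}=(H-E_0)^{-1}$ has Jacobian
$|\det{\cal G}|^{-p_n}$, so ${\cal G}$ has density proportional to
$|\det({\cal G}-G)|^{-p_n}$. Hence, in law,
\begin{equation}
(H-E_0)^{-1}=t_0+T+\Psi C^{-1}\Psi^\dagger
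\end{equation}
with a new $M\times M$ Lorentzian matrix $C$. This extends to singular $\Gamma$ by
continuity. Indeed $\det(H-E_0)$ is a polynomial in the noise matrix that does not vanish
at $-i$, so it is almost surely nonzero. The Schr\"odinger equation at $E_a$ now reads
$\psi_a\propto\Psi_ax_a$ with
\begin{equation}
\label{eq:pencil}
Cx_a=K_ax_a,\qquad K_a=\mu_a\Psi^\dagger\Psi_a,\qquad
K_b-K_a=(\mu_b-\mu_a)\Psi_a^\dagger\Psi_b .
\end{equation}

We abbreviate $V=(\psi_1,\dots,\psi_d)$, $X=(x_1,\dots,x_d)$, $r={\rm diag}(r_b)$,
$\mu={\rm diag}(\mu_b)$, $m_a=\mu-\mu_a$ and $T_a=T(1-\mu_aT)^{-1}$. Then
\begin{equation}
\label{eq:id}
\Psi Xr^{-1}=V-TV\mu,\qquad \Psi_aXr^{-1}=V-T_aVm_a .
\end{equation}
Let $V_<$ and $\tilde V_<$ consist of the first $a-1$ columns of $V$ and of $V-T_aVm_a$.
Since $V_<^\dagger\tilde V_<=1+O(\epsilon)$, the orthogonalization has the unique solution
\begin{equation}
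\label{eq:GS}
\Psi_ax_a=[1-\tilde V_<(V_<^\dagger\tilde V_<)^{-1}V_<^\dagger]\,\Psi_az_a .
\end{equation}
By the first identity in (\ref{eq:id}), solutions $x_a$ of (\ref{eq:pencil}) are linearly
independent. They are therefore determined, up to scale, by $\mu$ and the flag of subspaces
${\rm span}(x_1,\dots,x_a)$.

Let $U=(u_1,\dots,u_d)$ be an orthonormal basis adapted to this flag, completed by
$U_\perp$. For now we scale $x_a$ so that $u_a^\dagger x_a=1$. For any $\mu$ and any flag,
Eq.~(\ref{eq:id}) shows that the Hermitian matrix
\begin{equation}
\label{eq:C0}
C_0=\Psi^\dagger V\mu\,(1-V^\dagger TV\mu)^{-1}V^\dagger\Psi
\end{equation}
solves (\ref{eq:pencil}). Those equations thus say exactly that $CU=Y$, where $Y=C_0U$.
They leave $C'=U_\perp^\dagger CU_\perp$ free. We change variables from $C$, with $d$
marked levels, to $\mu$, the flag and $C'$.

To find the Jacobian we use matrix elements in the basis $(X,U_\perp)$, whose determinant
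has modulus one. Let $\vartheta_a$ be the components of $\dd x_a$ along
$x_{a+1},\dots,x_d,U_\perp$. They differ from the corresponding components of $\dd u_a$ by
a unit triangular transformation, so their product is the invariant measure on flags.
Differentiating (\ref{eq:pencil}) gives
\begin{equation}
\dd C\,x_a=\Psi_a^\dagger\Psi_ax_a\,\dd\mu_a-(C-K_a)\,\dd x_a .
\end{equation}
Column $a$ of $\dd C$ involves only $\dd\mu_b$ and $\vartheta_b$ with $b\le a$, so the
Jacobian is block triangular. The diagonal element of that column is $r_a^2\,\dd\mu_a$. If
only $\vartheta_a$ varies, the earlier columns vanish, and by Hermiticity so do the first
$a-1$ elements of column $a$. This eliminates the components of $\dd x_a$ along
$x_1,\dots,x_{a-1}$ and leaves a Schur complement of $C-K_a$ acting on $\vartheta_a$. The
Jacobian is therefore
\begin{equation}
\label{eq:jac}
\prod_a r_a^2\left|\frac{\det(C-K_a)_{\ne a}}{\det(C-K_a)_{<a}}\right|^\beta ,
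\end{equation}
where the subscripts indicate the rows and columns that are kept.

From Eqs.~(\ref{eq:pencil}) and (\ref{eq:id}),
\begin{equation}
\label{eq:blocks}
(C-K_a)X=\Psi_a^\dagger Vm_ar,\qquad X^\dagger(C-K_a)X=rJ_am_ar,\qquad
J_a=1-m_aV^\dagger T_aV .
\end{equation}
We eliminate the $X$ block in the numerator of (\ref{eq:jac}), noting that row $a$ of $J_a$
is a unit row. The Jacobian becomes a constant times
$\prod_{a<b}|\mu_a-\mu_b|^\beta\,{\cal W}\,w_1\prod_a|\det(C'-K_a')|^\beta$, with
\begin{equation}
\label{eq:w1}
w_1=\prod_a\left|\frac{\det J_a}{\det(J_a)_{<a}}\right|^\beta,\qquad
K_a'=U_\perp^\dagger\big(K_a+\Psi_a^\dagger VJ_a^{-1}m_aV^\dagger\Psi_a\big)U_\perp .
\end{equation}
Degenerate levels correspond to critical values of the change of variables with $d=1$, so
they have probability zero by Sard's theorem.

Next put $A=U^\dagger Y$, $B=U_\perp^\dagger Y$ and $\Omega=1+B(1+A^2)^{-1}B^\dagger$, and
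define $C''$ and $L_a$ by
\begin{equation}
\label{eq:La}
C'=BA(1+A^2)^{-1}B^\dagger+\Omega^{1/2}C''\Omega^{1/2},\qquad
C'-K_a'=\Omega^{1/2}(C''-L_a)\Omega^{1/2}.
\end{equation}
Then $\det(C+i)=\det(A+i)\det\Omega\,\det(C''+i)$ and
$\dd C'=(\det\Omega)^{p_{M-d}/2}\dd C''$. Moreover
$\det(1+A^2)\det\Omega=\det(1+Y^\dagger Y)$ and $p_M=p_{M-d}+\beta d$. The integral over
$C'$ thus equals $w_2I$, where
\begin{align}
w_2&=\det(1+A^2)^{-\beta d/2}\det(1+Y^\dagger Y)^{-p_{M-d}/2},\label{eq:w2}\\
I&=\int\dd C''\,|\det(C''+i)|^{-p_{M-d}}\prod_a
\left|\frac{\det(C''-L_a)}{\det(C''+i)}\right|^\beta .\label{eq:I}
\end{align}

Prescribed index differences only restrict this last integral. Since $K_a$ increases
strictly with $\mu_a$, the difference $j_a-j_b$ is the difference between the numbers of
negative eigenvalues of $C-K_a$ and $C-K_b$. Such numbers are additive under Schur
complements, and the block $rJ_am_ar$ has the signature of $m_a$ because
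$J_a=1+O(\epsilon)$. So the restriction is a condition on the signatures of the matrices
$C''-L_a$. We denote the restricted integral by $\hat I$.

Finally, the flag of a Gaussian matrix $z$ is uniform and independent of its Gram--Schmidt
lengths. Returning to the scaling of $x_a$ in (\ref{eq:law}) therefore changes only a
constant factor. With $w=w_1w_2I$ and $\hat w=w_1w_2\hat I$ we obtain the exact relations
\begin{equation}
\label{eq:exact}
{\cal F}=\frac{\la\hat wF\ra_*}{\la\hat w\ra_*},\qquad
P=\frac{\la\hat w\ra_*}{\la w\ra_*}.
\end{equation}

{\it Stability of the determinant average.} We do not evaluate $I$. We show instead that,
for arbitrary matrices $L_a$ of the given symmetry class and any condition on the
signatures,
\begin{equation}
\label{eq:lemma}
|\dd\hat I|\le\beta(1+2\cdot4^{\beta d})\;I\,\sum_a\|\dd L_a\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The constant does not depend on the matrix size.

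The restricted integrand is locally Lipschitz in the $L_a$, since it vanishes wherever a
signature changes. By the spectral decomposition of $\dd L_a$, it suffices to consider
$L_1\to L_1+t\,vv^\dagger$ with $\|v\|=1$. We must show that
$D=|\partial_t\ln|\det(C''-L_1)||$ has mean at most $1+2\cdot4^{\beta d}$ with respect to the
normalized integrand of (\ref{eq:I}).

Let $u$ and $S_a$ be the Cayley transforms of $C''$ and $L_a$. Then
$u-S_a=2i(C''+i)^{-1}(C''-L_a)(L_a+i)^{-1}$, so this integrand is the circular ensemble
weighted by $\prod_a|\det(u-S_a)|^\beta$. Also $\partial_tS_1=2i\,yy^\dagger S_1$, where
$y=(L_1+i)^{-1}v$ has $\|y\|\le1$. With $O_\varphi=\exp(i\varphi\,yy^\dagger/\|y\|^2)$, the
circular ensemble is invariant under
\begin{equation}
u\to u^\varphi=O_\varphi uO_\varphi^T\quad(\beta=1),\qquad
u\to u^\varphi=O_\varphi^2u\quad(\beta=2).
\end{equation}
In both cases $\partial_tS_1=\|y\|^2\partial_\varphi S_1^\varphi$ at $\varphi=0$. For
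$\beta=1$ this uses the symmetry of $yy^\dagger S_1$. Put
$f_a(\varphi)=\det(u^\varphi-S_a)$. Since $|\det(u-S_1^\varphi)|=|f_1(-\varphi)|$ and
$|\partial_t\ln|\det(L_1+i)||\le1$, we get $D\le1+|f_1'(0)/f_1(0)|$.

In a suitable basis the rotation rescales one row and at most one column of $u$. Each $f_a$
is therefore a polynomial of degree at most two in $e^{i\varphi}$. Bernstein's inequality
gives $|f_1'|\le2\max|f_1|$. Factorization and Jensen's formula give
$\max|f_a|\le4\exp\overline{\ln|f_a|}$, where the bar is the mean over $\varphi$. By
convexity of the exponential,
\begin{equation}
\overline{|f_1'/f_1|\textstyle\prod_a|f_a|^\beta}\;\le\;2\prod_a\max|f_a|^\beta\;\le\;
2\cdot4^{\beta d}\;\overline{\textstyle\prod_a|f_a|^\beta}.
\end{equation}
Averaging over $u$ and using the invariance proves (\ref{eq:lemma}).

{\it Concentration of the residual weight.} Let $\Lambda$ be the largest among the singular
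values of $\Psi z/\sqrt N$ and $z/\sqrt M$ and their inverses. Any fixed moment of
$\Lambda$ is bounded for large $N$. For the largest singular values this is immediate. For
the smallest, note that $0\le Q\le1$ implies
$\la\exp(-t\,z_a^\dagger Qz_a)\ra\le(1+2t/\beta)^{-\beta\Tr Q/2}$, which bounds the negative
moments of $z_a^\dagger Qz_a/\Tr Q$. The squared distance of $\Psi z_a$ from the span of its
predecessors is such a form, with $\Tr Q\ge N-d$. The product of these squared distances is
$\det(z^\dagger\Psi^\dagger\Psi z)$, and the claim follows. The same argument applies to $z$.

We have $\Lambda^{-1}\lesssim r_a/\sqrt N\lesssim\Lambda$. Consider a variation with
$\|\dd z\|=1$, and let $c$ denote exponents depending only on $d$. Induction in
(\ref{eq:GS}), and in the ordinary Gram--Schmidt process for $U$, gives
\begin{equation}
\|\dd V\|\lesssim\Lambda^cN^{-1/2},\qquad \|\dd U\|\lesssim\Lambda^cM^{-1/2}.
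\end{equation}
We now treat the three factors of $\hat w$.

(i) By (\ref{eq:w1}), $w_1=1+O(\epsilon)$ and $|\dd w_1|\lesssim\epsilon\Lambda^cN^{-1/2}$.

(ii) Since $\|\Psi U\|\le\Lambda^2\sqrt{N/M}$, Eq.~(\ref{eq:C0}) gives
$\|Y\|\lesssim\epsilon\Lambda^2\sqrt{N/M}$ and
$\|\dd Y\|+\|\dd A\|\lesssim\epsilon\Lambda^cM^{-1/2}$. As $p_{M-d}\lesssim M$, it follows that
$0\le-\ln w_2\lesssim\epsilon^2N\Lambda^4$ and $|\dd\ln w_2|\lesssim\epsilon^2N^{1/2}\Lambda^c$.

(iii) Equations (\ref{eq:w1}) and (\ref{eq:La}) have the form
$L_a=U_\perp^\dagger(K_a+Z_a)U_\perp$. Here $\|K_a\|\lesssim\epsilon$, and $K_a$ does not
depend on $z$. The matrix $Z_a$ is a function of $U$ and $V$ of rank $O(1)$, each term of
which contains a factor $O(\epsilon)$, the other factors being bounded and smooth. Hence
$\|Z_a\|_1\lesssim\epsilon$ and $\|\dd Z_a\|_1\lesssim\epsilon(\|\dd U\|+\|\dd V\|)$. The
integrals $I$ and $\hat I$ do not depend on the choice of $U_\perp$. For any two values of
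$z$ we may relate the two $U_\perp$ by a rotation acting in at most $2d$ dimensions. The
$L_a$ then differ by $O(\epsilon)$ in trace norm. Integrating (\ref{eq:lemma}) with
$\hat I=I$ along the segment between them shows that $I=I_0e^{O(\epsilon)}$ for all $z$, with
a constant $I_0$. Locally we choose $\dd U_\perp=-U\,\dd U^\dagger U_\perp$, and
(\ref{eq:lemma}) gives $|\dd\hat I|\lesssim I_0\,\epsilon\Lambda^cN^{-1/2}$.

Since $\delta=\epsilon N^{-1/2}+\epsilon^2N^{1/2}$, these bounds combine to
$|\nabla_z\hat w|\lesssim I_0\delta\Lambda^c$. They hold outside the set of rank-deficient
$z$, which has codimension larger than one and can be ignored. We use the dimension-free
Gaussian inequality $\la|\phi-\la\phi\ra|^4\ra\lesssim\la|\nabla\phi|^4\ra$ \cite{pisier}. The
weight ${\cal W}$ has bounded second moment and $\la{\cal W}\ra_z\gtrsim1$, so the
Cauchy--Schwarz inequality yields ${\rm Var}_*\hat w\lesssim(I_0\delta)^2$. With probability
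at least $1/2$ we have $\Lambda\lesssim1$. On this event ${\cal W}w\gtrsim I_0$, because
$\epsilon^2N\le1$. Thus $\la w\ra_*\gtrsim I_0$. By (\ref{eq:exact}),
${\cal F}-\la F\ra_*={\rm Cov}_*(F,\hat w)/(P\la w\ra_*)$, and (\ref{eq:thm}) follows.

{\it Expansion of local averages.} Let $F$ now be a smooth function, with polynomially
bounded derivatives, of the amplitudes $v_a^i=e_i^\dagger\psi_a$, $i=1,\dots,f$. For the value
at a site $\vec r_i$ one takes $e_i=\sqrt n\,|\vec r_i\ra$. We assume that $e_i^\dagger Re_i$
and $\|Ge_i\|^2/N$ are bounded. For uniform noise these two quantities coincide. Constants
may now also depend on $F$ and on this bound. We introduce the $f\times f$ matrices
\begin{equation}
{\bf R}_a^{ij}=e_i^\dagger R(E_a)e_j,\qquad {\bf R}^{ij}=e_i^\dagger Re_j,\qquad
{\bf S}^{ij}=e_i^\dagger R^2e_j,\qquad
\nabla^a_{ji}=\frac\beta2\frac{\partial^2}{\partial v_a^i\,\partial\bar v_a^j},\qquad
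\nabla=\sum_a\nabla^a .
\end{equation}
Let $\la\cdots\ra^G$ be the average over independent Gaussian vectors $v_a$ with covariances
${\bf R}_a$. Inside this average $\nabla^a$ acts as the derivative with respect to
${\bf R}_a$. We claim that
\begin{equation}
\label{eq:main}
{\cal F}=\la(1+{\cal L})F\ra^G+O\Big(\frac{(1+s)^2}{PN^{3/2}}\Big),\qquad
{\cal L}=\frac1\beta\Big[\Tr R^2\;\Tr({\bf R}\nabla{\bf R}\nabla)
-2\Tr({\bf S}\nabla{\bf R}\nabla)\Big].
\end{equation}
By (\ref{eq:thm}) it suffices to expand $\la F\ra_*$. Orders of magnitude of random quantities
will refer to their moments. The event that the normalized overlaps of the vectors
$\Psi_az_b$ are far from their means has probability smaller than any power of $1/N$. It can
be discarded by the moment bounds on $\Lambda$.

We begin with $\mu=0$. The columns of $\xi=\Psi z/\sqrt N$ have covariance $R$, and we work on
the range of $R$. Write $\xi=Vt$ with $t$ upper triangular. Then
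$\dd\xi\propto\prod_at_{aa}^{\beta(M-a+1)-1}\dd t\,\dd V$, so ${\cal W}\,\dd\xi$ is
$(\det t)^{\beta M+2q}\,\dd V$ times the left-invariant measure
$\prod_at_{aa}^{-\beta(d-a)-1}\dd t$. Here $q=1+\beta(d-1)/2$. Absorbing the Cholesky factor of
$V^\dagger R^{-1}V$ into $t$ gives the density
\begin{equation}
\label{eq:stiefel}
{\rm Prob}_*(\dd V)\propto\det(V^\dagger R^{-1}V)^{-\beta M/2-q}\,\dd V
\end{equation}
on orthonormal frames. For $d=1$ this is the Scrooge, or GAP, measure \cite{gap}. With $q$
replaced by zero it would be the matrix angular Gaussian law \cite{chikuse}. The Wishart
integral shows that (\ref{eq:stiefel}) is also the law of $\xi(1+h)^{-1/2}$ under the weight
$\det(1+h)^q$, where $h=\xi^\dagger\xi-1=O(N^{-1/2})$. With $e=(e_1,\dots,e_f)$ and
$\eta=e^\dagger\xi$, we therefore have to expand
\begin{equation}
\big\la\det(1+h)^q\,F\big(\eta(1+h)^{-1/2}\big)\big\ra\big/\big\la\det(1+h)^q\big\ra
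\end{equation}
to second order in $h$. The remainder is $O(N^{-3/2})$.

The amplitudes $\eta$ involve at most $f$ components of each $z_a$, and resampling these
changes $h$ by $O(1/N)$. In the quadratic terms we may thus replace $h$ by an independent
copy. The linear and quadratic terms are then Gaussian integrals of $F$ and its derivatives
against polynomials. They are determined by their values on $F=\exp\Re\Tr k^\dagger v$, with
$k$ an $f\times d$ matrix. Put $\kappa=k^\dagger{\bf R}k/2\beta$ and
$\sigma=k^\dagger{\bf S}k/2\beta$. We omit the common factor $e^{\Tr\kappa}$.

The linear term is $q\Tr h-\frac12\Re\Tr(k^\dagger\eta h)$, averaged after the shift
$\xi\to\xi+Rek/\beta$. By Wick's theorem it equals
\begin{equation}
\frac{2q}\beta\Tr\sigma-\frac2\beta\Tr\kappa\sigma-\Big(d-1+\frac2\beta\Big)\Tr\sigma
=-\frac2\beta\Tr\kappa\sigma .
\end{equation}
The quadratic terms are those of $\det(1+h)^q\exp\Tr[\kappa(1+h)^{-1}]$, and the ones without
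$\kappa$ cancel against the denominator. We have $\la h^2\ra=(2q/\beta)\Tr R^2$ and
$\la\Tr h\kappa\,\Tr h\kappa'\ra=(2/\beta)\Tr R^2\Tr\kappa\kappa'$. The other terms therefore give
\begin{equation}
\Big\la\Tr\kappa h^2-q\Tr h\,\Tr\kappa h+\frac12(\Tr\kappa h)^2\Big\ra
=\frac1\beta\Tr R^2\,\Tr\kappa^2 .
\end{equation}
Since $\nabla$ acts on the exponential as $kk^\dagger/2\beta$, the sum is ${\cal L}$.

Now let $\mu\ne0$. Because $\Tr RT=0$, the matrix $\Psi_a^\dagger\Psi_b-\Psi^\dagger\Psi$ has
trace $O(\epsilon^2N)$ and Hilbert--Schmidt norm $O(\epsilon N^{1/2})$. The normalized
overlaps thus change by $O(\delta)$, and so do ${\cal W}$ and the coefficients of the
orthonormalization. The identity
$(\Psi_a-\Psi)^\dagger e_i=\mu_a\Psi_a^\dagger(\Re G-t_0)e_i$ and our assumption on $e_i$ show
that $\eta_a'=e^\dagger\Psi_az_a/\sqrt N$ differs from $\eta_a$ by $O(\epsilon)$. At $\mu=0$
both $v-\eta$ and ${\cal W}-1$ are $O(N^{-1/2})$. Hence $v$ changes by
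$\eta'-\eta+O(\delta)$, and $\la F\ra_*$ changes by $\la F(\eta')-F(\eta)\ra+O(\delta)$.
Finally, $G(E_a)=[1-(E_a-E_0)G]^{-1}G$ implies
$\Im G(E_a)\propto\Psi_a(1+K_a^2)^{-1}\Psi_a^\dagger$. So the independent vectors $\eta_a'$ have
covariances ${\bf R}_a+O(\epsilon^2)$, which completes the proof of (\ref{eq:main}).

{\it Comparison with the semiclassical Gaussian theory.} Equations (\ref{eq:thm}) and
(\ref{eq:main}) are the central results of this work. Write
${\bf R}_a={\bf 1}+\tilde{\bf R}_a$ with $\tilde{\bf R}_a$ small, and keep $s$ and $1/P$
bounded. Expanding around the standard Gaussian average gives
\begin{equation}
\label{eq:UR}
{\cal F}=\Big\la\Big[1+{\cal D}+\frac12{\cal D}^2+{\cal L}\Big]F\Big\ra^{RMT}
+O\big(\max_a\|\tilde{\bf R}_a\|^3+N^{-3/2}\big),\qquad
{\cal D}=\sum_a\Tr\tilde{\bf R}_a\nabla^a .
\end{equation}
The first three terms are the expansion of Ref.~\cite{UR}. The fourth is non-Gaussian and
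couples different eigenfunctions.

For uniform noise, $R(E)$ is exactly the two-point function of the clean system $H_0$,
averaged over a Lorentzian window. In the usual semiclassical approximation \cite{UR,HS},
which enters none of our proofs, it is a Bessel function plus a sum over classical paths. A
path of duration $t$ is damped by $e^{-\gamma t/\hbar}$. Take a planar billiard with $\gamma$
a fixed fraction of the Thouless energy. Then $N\sim1/\hbar_{\rm eff}$, and
$\tilde{\bf R}_a\sim\hbar_{\rm eff}^{1/2}$ for well separated points. Our error is the
$\hbar_{\rm eff}^{3/2}$ aimed at in \cite{UR}, while ${\cal L}$ is as large as ${\cal D}^2$.

As an example, for $\beta=1$ the intensity $t=(v_1^i)^2/{\bf R}_1^{ii}$ has, on smooth test
functions, the distribution
\begin{equation}
\label{eq:PT}
{\cal I}(t)=\frac{e^{-t/2}}{\sqrt{2\pi t}}\Big[1+\frac{\theta_i}4(3-6t+t^2)\Big]
+O(N^{-3/2}),\qquad \theta_i=\Tr R^2-\frac{2{\bf S}^{ii}}{{\bf R}^{ii}} .
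\end{equation}
The local Gaussian conjecture predicts $\theta_i=0$. But the spatial mean of $\theta_i$,
weighted with ${\bf R}^{ii}$, is $-\Tr R^2$ for every $H_0$. For uniform noise and a constant
level density this is about $-1/(2N)$.

{\it Diffusive systems and the sigma model.} For $\beta=2$, let $H_0$ be the Gaussian band
matrix on a ring of $L$ blocks of size $W$, so that $n=WL$. The entries between blocks $l$ and
$l'$ have variance $\Sigma_{ll'}/W$, where $\Sigma_{ll'}=1/3$ for equal or adjacent blocks and
zero otherwise. Let $L\to\infty$ with $W\ge n^{1/2+c}$ for some $c>0$, and fix $|E_0|<2$. Put
$g=W/L$. In these energy units we add uniform noise with $\gamma=g^{4/5}/n$. This is a
vanishing fraction $g^{-1/5}$ of the Thouless energy $L^{-2}$, and $N\sim g^{4/5}$.

We average the numerator and the denominator of (\ref{eq:F}), with unrestricted indices, over
$H_0$ and over $|E_a-E_0|\le s_0/n$. The constant $s_0$ is chosen so that this interval contains
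on average at least $d$ levels. For distinct sites $\vec r_i$ in blocks $l_i$ we show that
\begin{equation}
\label{eq:band}
{\cal F}=\Big\la\Big[1+\frac12\sum_{i,j}\Pi^{ij}\nabla_{ij}\nabla_{ji}\Big]F\Big\ra^{RMT}
+O\Big(g^{-6/5+o(1)}+\frac1{gL}\Big),\qquad
\Pi^{ij}=\frac{1-6\chi_{ij}(1-\chi_{ij})}{2(4-E_0^2)\,g},
\end{equation}
where $\chi_{ij}=|l_i-l_j|/L$. This $\Pi$ is the diffusion propagator of the ring without its
zero mode.

Our input is the local law and the quantum diffusion theorem of Yau and Yin \cite{YY}. Let $m$
be the Stieltjes transform of the semicircle law at $E_0+i\gamma$, and let $Q_l$ be $1/W$ times
the projector on block $l$. Outside an event of probability smaller than any power of $1/n$,
and with factors $n^{o(1)}$ suppressed,
\begin{equation}
\label{eq:YY}
G_{rr'}=m\delta_{rr'}+O(N^{-1/2}),\quad \Tr GQ_l=m+O(N^{-1}),\quad
\Tr GQ_lG^\dagger Q_{l'}=\frac1W\Big(\frac{|m|^2}{1-|m|^2\Sigma}\Big)_{ll'}+O(N^{-2}).
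\end{equation}
The last relation also holds with $G^\dagger$ and $|m|^2$ replaced by $G$ and $m^2$, and its
main term is then $O(1/W)$. The exceptional event is negligible, because the expected number
of $d$-tuples is at least one and all quantities are polynomially bounded in $n$.

Cauchy's estimate on a circle of radius $\gamma/2$ gives
$(G^2)_{rr'}=O(1+\gamma^{-1}N^{-1/2})$. It also gives
$\tilde{\bf R}_a=\tilde{\bf R}+O(N^{-3/2})$, where $\tilde{\bf R}={\bf R}-{\bf 1}=O(N^{-1/2})$.
We insert the first bound into $(\Im G)^2=\Im G/2\gamma-\frac12\Re G^2$. Up to
$O(N^{-3/2}+1/n)$, this yields
\begin{equation}
\label{eq:Lband}
\Tr R^2=\frac1{2N},\qquad {\bf S}=\frac{\bf 1}{2N},\qquad {\cal L}=-\frac1{4N}\Tr\nabla^2 .
\end{equation}

Unitary rotations within the blocks and shifts of the ring preserve the ensemble and the
spectrum. Averaging over them removes ${\tilde{\bf R}}$ exactly, since $\Tr R=1$. Let
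$\rho=n^{-1}\Tr\Im G$. By Schur's lemma and (\ref{eq:YY}), the block rotations replace
$\tilde{\bf R}^{ij}\tilde{\bf R}^{i'j'}$ by
\begin{equation}
\delta_{ij'}\delta_{ji'}\,\rho^{-2}\Tr(\Im G\,Q_{l_i}\Im G\,Q_{l_j})
=\frac{\delta_{ij'}\delta_{ji'}}{2n\rho^2}\sum_k
\frac{|m|^2\cos k(l_i-l_j)}{1-\frac13|m|^2(1+2\cos k)},
\end{equation}
with errors $O(N^{-2}+1/W)$. The sum runs over the $L$ wave numbers of the ring.

Since $|m|^2/(1-|m|^2)=\Im m/\gamma$, the mode $k=0$ contributes $1/(2N)+O(N^{-2})$. In
$\frac12{\cal D}^2$ it produces $\Tr\nabla^2/(4N)$, which cancels (\ref{eq:Lband}). In the
other modes we may put $|m|=1$ and $\rho^2=1-E_0^2/4$, at a cost $O(\gamma L^2/g)=O(g^{-6/5})$.
The identity $\sum_{k\ne0}\cos kl/(1-\cos k)=(L^2-1)/6-l(L-l)$, valid for $0\le l\le L$, then
gives (\ref{eq:band}).

Equation (\ref{eq:band}) contains the moments $\la|v^i|^{2p}\ra=p!\,[1+\frac12p(p-1)\Pi^{ii}]$
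of Fyodorov and Mirlin \cite{FM}. It also contains the correlation
$\la v_1^i\bar v_1^jv_2^j\bar v_2^i\ra=\Pi^{ij}$, $i\ne j$, of Blanter and Mirlin \cite{BM}. In
this model both are now proved, as is their extension to arbitrary smooth observables of $d$
eigenfunctions. Without ${\cal L}$, the zero mode would have left a term of order $g^{-4/5}$,
larger than the effect itself.

{\it Correlations of Coulomb blockade peaks.} Take again a fixed $H_0$ with $\beta=1$, and two
point contacts $e_1$ and $e_2$. The height of peak $a$ is proportional to
$[(v_a^1)^{-2}+(v_a^2)^{-2}]^{-1}$ \cite{JSA}. The inverse square of a Gaussian variable is
stable with index $1/2$. For independent Gaussian amplitudes, the height $y_a$ in units of
$[({\bf R}^{11})^{-1/2}+({\bf R}^{22})^{-1/2}]^{-2}$ therefore has the density
$\varrho_0(y)=e^{-y/2}/\sqrt{2\pi y}$.

The operator ${\bf R}^{ii}\nabla^a_{ii}$ multiplies this density by $\lambda_i(y_a-1)/2$, where
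$\lambda_i\propto({\bf R}^{ii})^{-1/2}$ and $\lambda_1+\lambda_2=1$. The off-diagonal
derivatives give zero by symmetry. The part of ${\cal L}$ that couples two eigenfunctions thus
yields, for the joint density of two peak heights,
\begin{equation}
\varrho(y_1,y_2)-\varrho(y_1)\varrho(y_2)=\frac12(\lambda_1^2\theta_1+\lambda_2^2\theta_2)
(y_1-1)(y_2-1)\,\varrho_0(y_1)\varrho_0(y_2).
\end{equation}
This holds on smooth test functions with compact support in $y_a>0$. For bounded $s$ and $1/P$
the error is $O(N^{-3/2}+|{\bf R}^{12}|/N)$. For independent Gaussian fields the left-hand side
would vanish. For equivalent contacts with $\theta_i=-1/(2N)$ the coefficient is $-1/(8N)$, so
nearby peaks are anticorrelated around their common oscillating mean.

Three limitations should be noted. (i) The proofs need the scatterer in (\ref{eq:H}), also in
(\ref{eq:band}). They make no statement about a single deterministic system. (ii) The term
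${\cal L}$ is resolved for level separations $s\ll N^{1/4}$. Separations of the order of the
Thouless energy, which \cite{UR} also discusses, are not covered. (iii) Prescribing index
differences costs the factor $1/P$, which we have not estimated.

In summary, neighboring eigenfunctions of a Hamiltonian with an ergodic scatterer follow the
orthonormal Gaussian law (\ref{eq:law}) up to an error $N^{-3/2}$. For these systems the local
Gaussian conjecture is thereby replaced by a theorem, and its general averaging formula is
completed by the operator ${\cal L}$. The accuracy is sufficient to obtain the sigma-model
corrections for individual eigenfunctions from Green functions at a broadening far above the
level spacing.

\end{document}
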